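\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Gr}{\mathrm{Gr}}

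\begin{document}

\title{Factoriality of Poisson algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every proper Poisson subvariety of a connected complex affine Poisson
algebraic group lies in a Poisson hypersurface. Hence, if the Picard group is trivial, the
coordinate ring is a Poisson unique factorisation domain for every multiplicative bracket.
\end{abstract}

\noindent {\it Keywords:} Poisson algebraic group; Poisson unique factorisation domain;
Poisson homogeneous space; anticanonical divisor.

\medskip
\noindent {\it 2020 Mathematics Subject Classification:} 17B63; 53D17; 16U30.

\section*{Introduction}

Chatters~\cite{C84} extended unique factorisation to noncommutative Noetherian domains by
requiring height one prime ideals to be completely prime and generated by normal elements.
Such elements abound in the basic examples of Hopf algebras. Moeglin~\cite{M80} showed that
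every nonzero ideal of the enveloping algebra of a finite-dimensional complex Lie algebra
contains a nonzero semi-invariant. Launois and Lenagan~\cite{LL07} showed that the generic
quantised coordinate ring of a simply connected semisimple group is a unique factorisation
domain. Both families quantise Poisson algebraic groups, and this paper studies factoriality
at that semiclassical level.

A \emph{Poisson algebraic group} is here a connected complex affine algebraic group $G$ with
an algebraic Poisson structure for which multiplication $G\times G\to G$ is a Poisson map. A
\emph{Poisson homogeneous space} of $G$ is a homogeneous $G$-variety $X$ with a Poisson
structure for which the action $G\times X\to X$ is a Poisson map. Examples of Poisson
algebraic groups include the dual of a Lie algebra under addition, a semisimple group with
any Belavin--Drinfeld structure, and the unipotent group attached to a connected Hopf algebra
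of finite Gelfand--Kirillov dimension.

A Noetherian Poisson domain $R$ is a \emph{Poisson unique factorisation domain}, or Poisson
UFD, if every nonzero Poisson prime ideal contains a prime element which generates a Poisson
ideal. Nguyen, Trampel and Yakimov~\cite{NTY17} used this notion in their study of
discriminants, and Goodearl and Yakimov~\cite{GY23} used it to construct cluster structures.
It does not follow from factoriality of the underlying ring: a polynomial ring can have a
minimal nonzero Poisson prime ideal of height two (see~\cite[Sec.~2]{GY23}).

The problem we settle is whether the coordinate ring of a Poisson algebraic group with
trivial Picard group is always a Poisson UFD. We have not seen it posed in this generality,
but several cases are known. For the dual of a Lie algebra it is the theorem of Dixmier,
Duflo and Vergne~\cite{DDV74} that every nonzero invariant ideal of the symmetric algebra
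contains a nonzero semi-invariant. For the standard structure on a semisimple group and its
multiparameter twists, the Poisson primes are understood through the torus orbits of
symplectic leaves (see~\cite{HL93} and~\cite{Oh}). Goodearl and Yakimov~\cite{GY23} proved an
equivariant version for Poisson nilpotent algebras. These results rely on a linear action or
on a suitable torus of Poisson automorphisms. A general Poisson algebraic group has neither:
its dressing action is only infinitesimal, and its leaves need not be algebraic.

Let $\g$ be the Lie algebra of $G$ and $\dd=\g\oplus\g^*$ its Drinfeld double. To each point
$x$ of a Poisson homogeneous space, Drinfeld attached a subalgebra $\el_x$ of $\dd$ (see
Section~\ref{SS:double}). Our main result is the following.

\begin{thmA}
Let $G$ be a Poisson algebraic group and $X$ a Poisson homogeneous space of $G$. Assume that
one of the following conditions holds:
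\begin{enumerate}
\item $G$ acts simply transitively on $X$ (for instance, $X=G$);
\item $\ad\g^*$ and $\ad\el_x$ are algebraic subalgebras of $\mathfrak{gl}(\dd)$, for some
$x\in X$.
\end{enumerate}
Then every proper Poisson subvariety of $X$ is contained in a Poisson hypersurface. In
particular, $\OO(G)$ is a Poisson UFD whenever $\Pic G=0$.
\end{thmA}

Part (a) places no restriction on the group or on the Lie bialgebra. When there are no
Casimir functions, the hypersurfaces can be located exactly.

\begin{thmB}
Let $X$ be as in Theorem~A, and assume that every rational Casimir function on $X$ is
constant. Then the anticanonical bundle of $X$ has a nonzero section whose zero set is the
union of all proper Poisson subvarieties of $X$.
\end{thmB}

The proofs distinguish two cases. A Poisson subvariety which is moved by a connected group of
Poisson automorphisms sweeps out a larger one. This step replaces the stratification theory
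used in~\cite{LLR06} to pass from equivariant to ordinary factoriality. A Poisson subvariety
which is not moved lies in the divisor of a Casimir function, or in the zero set of a
polyvector field of Pfaffian type. The use of Pfaffians and algebraic hulls goes back to the
linear case~\cite{DDV74}, and Pfaffians completed by the vector fields of a torus appear in
work of Lu and Mi~\cite{LM18}. We obtain the additional vector fields needed here from
Drinfeld's map into a Grassmannian, whose geometry was developed by Evens and
Lu~\cite{EL01}.

Our results concern Poisson algebras. We do not prove the quantum statement that every
connected Hopf algebra of finite Gelfand--Kirillov dimension is a unique factorisation
domain; Corollary~\ref{C:hopf} gives its analogue for the associated graded algebra.

\section{Poisson algebraic groups and factoriality}\label{S:prelim}

All varieties are complex and irreducible, subvarieties are closed, and a hypersurface is a
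subvariety of codimension one. A vector field is \emph{tangent} to a subvariety $Y$ if it
preserves the ideal sheaf of $Y$. For this it suffices that its value lie in $T_yY$ for a
Zariski dense set of points $y\in Y$. A vector field which preserves a sheaf of ideals is
tangent to every irreducible component of its zero set, by~\cite[Lem.~3.3.3]{D96}.

\subsection{Poisson subvarieties and Casimir functions}

Let $X$ be a smooth variety with Poisson bivector $\pi$, and let
$\pi^\#:\Omega^1_X\to T_X$ be the associated map. The \emph{Hamiltonian} vector fields are
those of the form $\pi^\#(dh)$, with $h$ regular on an open subset of $X$. A subvariety is
\emph{Poisson} if all Hamiltonian vector fields are tangent to it. A \emph{rational Casimir
function} is an element of $\C(X)$ killed by all of them.

If $X$ is affine, its Poisson subvarieties correspond to the Poisson prime ideals of
$\OO(X)$. Thus $\OO(X)$ is a Poisson UFD if and only if every proper Poisson subvariety lies
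in a Poisson hypersurface and the ideal of every Poisson hypersurface is principal.

\begin{lemma}\label{L:casimir}
Let $Y$ be a subvariety of $X$ and $f\neq0$ a rational Casimir function. If $f$ is not a unit
of the local ring $\OO_{X,Y}$, then $Y$ is contained in a Poisson hypersurface.
\end{lemma}

\begin{proof}
Since $\OO_{X,Y}$ is normal, $f$ has order $k\neq0$ along some hypersurface $Z$ containing
$Y$. Write $f=ut^k$, where $t$ is a uniformiser and $u$ is a unit of $\OO_{X,Z}$. If $v$ is a
Hamiltonian vector field defined near the generic point of $Z$, then
\[
0=\frac{v(f)}{f}=\frac{v(u)}{u}+k\,\frac{v(t)}{t}.
\]
Hence $v(t)\in t\OO_{X,Z}$, and $v$ is tangent to $Z$.
\end{proof}

\begin{lemma}\label{L:minpol}
Let $F'$ be a finite field extension of $\C(X)$ and $v$ a derivation of $\C(X)$, extended to
$F'$. If $v$ kills $t\in F'$, then it kills the coefficients of the minimal polynomial of $t$
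over $\C(X)$.
\end{lemma}

\begin{proof}
Applying $v$ to the monic minimal equation of $t$ gives an equation of smaller degree, whose
coefficients must all vanish.
\end{proof}

\subsection{The Drinfeld double}\label{SS:double}

Let $G$ be a Poisson algebraic group of dimension $n$, with bivector $\pi_G$. Its double
$\dd=\g\oplus\g^*$ is a Lie algebra containing $\g$ and $\g^*$ as subalgebras. The group $G$
acts on $\dd$ by Lie algebra automorphisms $\Ad_g$, and this action has differential
$\ad|_\g$. It is rational, since the matrix blocks of $\Ad_g$ are given by the adjoint and
coadjoint actions of $g$ and by $\pi_G(g)$.

Let $(X,\pi)$ be a Poisson homogeneous space of $G$. For $x\in X$, let $\rho_x:\g\to T_xX$ be
the infinitesimal action and $\rho_x^*:T_x^*X\to\g^*$ its transpose. With the sign
conventions of~\cite{EL01}, set
\begin{equation}\label{E:lx}
\el_x=\{a+\rho_x^*\alpha\mid a\in\g,\ \alpha\in T_x^*X,\ \rho_x(a)=\pi^\#(\alpha)\}.
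\end{equation}

\begin{theorem}[{Drinfeld~\cite{Dr93}; see~\cite[Sec.~2.1]{EL01} and~\cite{BGY06}}]
\label{T:drinfeld}
For all $x\in X$ and $g\in G$, the space $\el_x$ is an $n$-dimensional Lie subalgebra of
$\dd$, and $\el_{gx}=\Ad_g\el_x$.
\end{theorem}

Take $X=G$, with the action by left translation. Then $\el_1=\g^*$, so
\begin{equation}\label{E:zero}
\Ad_g\g^*=\g^*\iff\pi_G(g)=0.
\end{equation}

\subsection{Algebraic hulls and rational invariants}\label{SS:hull}

For a Lie subalgebra $\h$ of $\mathfrak{gl}(\dd)$, let $\overline\h$ be the smallest algebraic
Lie subalgebra containing it. We need three standard facts. The first two are due to
Chevalley (see~\cite[\S7]{B91}) and the third to Rosenlicht (see~\cite[\S2.3]{PV94}).
\begin{itemize}
\item We have $[\overline\h,\overline\h]=[\h,\h]$.
\item A Lie algebra generated by algebraic Lie subalgebras is algebraic.
\item If a connected algebraic group $H$ acts on a variety $M$, then the transcendence degree
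of $\C(M)^H$ is the minimal codimension of an $H$-orbit.
\end{itemize}

Let $\Gr$ be the Grassmannian of $n$-dimensional subspaces of $\dd$. Each
$\theta\in\mathfrak{gl}(\dd)$ defines a vector field $\theta_{\Gr}$ on it.

\begin{lemma}\label{L:hull}
Let $N$ be a subvariety of $\Gr$. If $\theta_{\Gr}$ is tangent to $N$ for all $\theta\in\h$,
then $N$ is stable under the connected algebraic group with Lie algebra $\overline\h$.
\end{lemma}

\begin{proof}
The stabiliser of $N$ in $GL(\dd)$ is an algebraic group. It contains $\exp(t\theta)$ for
$\theta\in\h$ and $t\in\C$, because the flow of a vector field tangent to $N$ preserves $N$.
So its Lie algebra contains $\h$, and therefore $\overline\h$.
\end{proof}

\section{The case of a subvariety which moves}\label{S:moves}

In this section and the next, $X$ is any smooth Poisson variety, and $S$ is a connected affine
algebraic group acting on $X$ by Poisson automorphisms.

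\begin{proposition}\label{P:moves}
Let $Y$ be a Poisson subvariety of $X$ which is not $S$-stable.
\begin{enumerate}
\item $Y$ is contained in a Poisson subvariety of dimension $\dim Y+1$.
\item If $Y$ is a hypersurface, then $X$ has a nonconstant rational Casimir function.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $S$ is generated by its closed connected subgroups of dimension one, so one of
them, say $T$, does not stabilise $Y$. Let $Y'$ be the closure of the image of the action map
$\psi:T\times Y\to X$. It is irreducible and properly contains $Y$, so $\dim Y'=\dim Y+1$. Its
ideal sheaf is the intersection of the ideal sheaves of the Poisson subvarieties $tY$, for
$t\in T$. Hence $Y'$ is Poisson, which proves (a).

If $Y$ is a hypersurface, then $Y'=X$ and $\C(T\times Y)$ is a finite extension of $\C(X)$.
Let $v$ be a Hamiltonian vector field. At a general point $(t,y)$, the map $\psi$ is \'etale
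and $v(ty)$ is tangent to $tY$. So the lift of $v$ to $T\times Y$ is tangent to the slices
$\{t\}\times Y$, and it kills $\C(T)$. By Lemma~\ref{L:minpol}, the minimal polynomial over
$\C(X)$ of a nonconstant element of $\C(T)$ has rational Casimir functions as coefficients.
They cannot all be constant, as $\C$ is algebraically closed.
\end{proof}

\section{The case of a stable subvariety}\label{S:stable}

Let $\s$ be the Lie algebra of $S$. Denote by $\W$ the $\OO_X$-submodule of $T_X$ generated by
the Hamiltonian vector fields and the vector fields coming from $\s$. For a submodule $\E$ of
$T_X$, we write $\E(x)$ for the subspace of $T_xX$ formed by the values of its local sections.
The \emph{rank} of $\E$ is the maximum of $\dim\E(x)$.

\begin{definition}\label{D:completion}
A finite, possibly empty, family $w_1,\ldots,w_c$ of vector fields on $X$ \emph{completes} $\W$
if the following conditions hold:
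\begin{enumerate}
\item $[v,w_j]$ is a local section of $\W$, for all $j$ and every Hamiltonian vector field $v$;
\item each $w_j$ is tangent to every $S$-stable Poisson subvariety of $X$;
\item if $e$ is the rank of $\E=\W+\sum_j\OO_Xw_j$ and $m=\dim X-e$, then there are
algebraically independent $f_1,\ldots,f_m\in\C(X)$ which are killed by $\E$.
\end{enumerate}
\end{definition}

Fix such a family for the rest of this section, and note that the $f_i$ are rational Casimir
functions. Let $2r$ be the rank of $\pi$ at a general point. At such a point, $\pi^r$ spans the
top exterior power of the image of $\pi^\#$. Choose vector fields $s_1,\ldots,s_a$ coming from
$\s$ so that
\[
\sigma=\pi^r\wedge s_1\wedge\cdots\wedge s_a
\]
spans the top exterior power of $\W(x)$ for general $x$. After renumbering the $w_j$, there is
$b\leq c$ such that
\begin{equation}\label{E:tau}
\tau=\sigma\wedge w_1\wedge\cdots\wedge w_b\in H^0(X,\Lambda^eT_X)
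\end{equation}
spans the top exterior power of $\E(x)$ for general $x$. At every point, $\pi(x)$ lies in the
exterior square of the image of $\pi^\#$. Therefore
\begin{equation}\label{E:tauin}
\tau(x)\in\Lambda^e\E(x)\quad\text{for all $x\in X$.}
\end{equation}

\begin{lemma}\label{L:tau}
Every irreducible component of the zero set of $\tau$ is a Poisson subvariety.
\end{lemma}

\begin{proof}
Let $v=\pi^\#(dh)$, and let $L_v$ denote the Lie derivative. We claim that $L_v\tau=0$, which
can be checked at a general point. We have $L_v\pi=0$. Since $s_i$ preserves $\pi$, the field
$[s_i,v]=\pi^\#(d(s_i(h)))$ is Hamiltonian, so $\pi^r\wedge[v,s_i]=0$. Thus $L_v\sigma=0$. By
Definition~\ref{D:completion}(a) and the choice of $\sigma$, we also have
$\sigma\wedge[v,w_j]=0$. The claim follows from the Leibniz rule.

Now write $\tau$ in a local frame of $\Lambda^eT_X$. The equation $L_v\tau=0$ expresses the
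derivative along $v$ of each coefficient as an $\OO_X$-linear combination of the coefficients.
So $v$ preserves the ideal they generate, and is tangent to each component of its zero set.
\end{proof}

The zero set of a polyvector field can have components of large codimension. The functions
$f_i$ allow us to bypass these.

\begin{proposition}\label{P:stable}
Assume that $\W$ has a completing family, and let $Y$ be a proper $S$-stable Poisson subvariety
of $X$. Then $Y$ is contained in a Poisson hypersurface. If $m=0$, then $\tau$ vanishes on $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:casimir}, we may assume that every nonzero element of $\C[f_1,\ldots,f_m]$ is a
unit of $\OO_{X,Y}$. This holds automatically if $m=0$. Then $f=(f_1,\ldots,f_m)$ is a morphism
$U\to\C^m$ on an open subset $U$ which meets $Y$, and its restriction to $Y\cap U$ is dominant.
By generic smoothness, $f$ is smooth over a nonempty open subset of $\C^m$. The preimage of this
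subset still meets $Y$, so we may assume that $f$ is smooth on $U$.

The kernel of $df$ is then a subbundle of $T_U$ of rank $e$, whose fibre at $x$ contains
$\E(x)$. By~\eqref{E:tauin}, $\tau|_U$ is a nonzero section of the line bundle
$\Lambda^e\ker df$. Hence every component of the zero set of $\tau$ which meets $U$ is a
hypersurface.

Let $y$ be a general point of $Y\cap U$. The sections of $\W$ are tangent to $Y$ because $Y$ is
Poisson and $S$-stable, and so are the $w_j$, by Definition~\ref{D:completion}(b). Thus
$\E(y)\subseteq T_yY\cap\ker df_y$. As $f|_Y$ is dominant, $df_y$ maps $T_yY$ onto $\C^m$. It
follows that
\[
\dim\E(y)\leq\dim Y-m<\dim X-m=e,
\]
and $\tau(y)=0$, by~\eqref{E:tauin}. So $Y$ lies in a component of the zero set of $\tau$. This
component meets $U$, hence is a hypersurface, and it is Poisson by Lemma~\ref{L:tau}.
\end{proof}

\section{The case of a simply transitive action}\label{S:torsor}

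Let $X$ be a Poisson homogeneous space on which $G$ acts simply transitively. Then $X$ is affine
and every $\rho_x$ is an isomorphism. Fix $x_0\in X$, and let $S'$ be the stabiliser of
$\el_{x_0}$ in $G$. By Theorem~\ref{T:drinfeld}, the map
\[
\mu:X\longrightarrow\Gr,\qquad x\longmapsto\el_x,
\]
is $G$-equivariant. Its image is an orbit $O\simeq G/S'$, which is smooth and open in its
closure $M$. The group $S'$ acts freely on $X$ by $s\cdot(gx_0)=gs^{-1}x_0$. The morphism
$\mu:X\to O$ is smooth, and its fibres are the $S'$-orbits.

\begin{lemma}\label{L:S}
The group $S'$ acts on $X$ by Poisson automorphisms.
\end{lemma}

\begin{proof}
Let $s\in S'$. Its action commutes with that of $G$, so its differential at $x$ is
$\rho_{s\cdot x}\rho_x^{-1}$. By~\eqref{E:lx}, $\el_x$ is the graph of $\pi(x)$, viewed as a map
$\g^*\to\g$ by means of $\rho_x$. Since $\el_{s\cdot x}=\el_x$, the differential carries
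$\pi(x)$ to $\pi(s\cdot x)$.
\end{proof}

We apply the previous two sections with $S$ the identity component of $S'$. The vector fields
coming from $\s$ trivialise the bundle $\ker d\mu$. For $\xi\in\g^*$, consider the dressing
vector field
\[
v_\xi(x)=-\pi^\#\big((\rho_x^*)^{-1}\xi\big).
\]
The $v_\xi$ generate the $\OO_X$-module $\pi^\#(\Omega^1_X)$, so $\W$ is generated by the $v_\xi$
and $\ker d\mu$.

\begin{lemma}\label{L:related}
For $\xi\in\g^*$ and $x\in X$, we have $d\mu(v_\xi(x))=(\ad\xi)_{\Gr}(\mu(x))$.
\end{lemma}

\begin{proof}
Put $a=\rho_x^{-1}(v_\xi(x))$. By~\eqref{E:lx}, $\xi-a\in\el_x$. As $\el_x$ is a subalgebra, it
is stable under $\ad(\xi-a)$, so $(\ad\xi)_{\Gr}$ and $(\ad a)_{\Gr}$ agree at the point $\el_x$.
By equivariance, their common value is $d\mu(\rho_x(a))$.
\end{proof}

Let $\h=\ad\g^*$, and let $L$ be the connected algebraic subgroup of $GL(\dd)$ with Lie algebra
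$\overline\h$. By Lemma~\ref{L:related}, the vector fields coming from $\h$ are tangent to $M$
at all points of $O$. So $M$ is $L$-stable, by Lemma~\ref{L:hull}. Although $L$ need not
preserve $O$, each $\theta_{\Gr}$ with $\theta\in\overline\h$ restricts to a vector field on
this open subset of $M$.

Choose a basis $\theta_1,\ldots,\theta_c$ of $\overline\h$. Since $\mu:X\to O$ is smooth and $X$
is affine, there are vector fields $w_j$ on $X$ such that
\begin{equation}\label{E:lift}
d\mu(w_j(x))=(\theta_j)_{\Gr}(\mu(x))\quad\text{for all $x\in X$.}
\end{equation}

\begin{theorem}\label{T:torsor}
The family $w_1,\ldots,w_c$ completes $\W$.
\end{theorem}

\begin{proof}
We verify the three conditions of Definition~\ref{D:completion}.

\medskip
\textit{Condition (a).} Let $\xi\in\g^*$. Since $[\overline\h,\overline\h]\subseteq\h$, there is
$\eta\in\g^*$ such that
\[
[(\ad\xi)_{\Gr},(\theta_j)_{\Gr}]=(\ad\eta)_{\Gr}.
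\]
By Lemma~\ref{L:related} and~\eqref{E:lift}, the field $[v_\xi,w_j]-v_\eta$ is killed by $d\mu$.
Hence $[v_\xi,w_j]$ is a section of $\W$. A Hamiltonian vector field is a sum of terms $hv_\xi$,
with $h$ a local function, and $[hv_\xi,w_j]=h[v_\xi,w_j]-w_j(h)v_\xi$ is again a section of
$\W$.

\medskip
\textit{Condition (b).} Let $Y$ be an $S$-stable Poisson subvariety, and let $N$ be the closure
of $\mu(Y)$ in $\Gr$. The $v_\xi$ are tangent to $Y$, so the vector fields coming from $\h$ are
tangent to $N$, by Lemma~\ref{L:related}. By Lemma~\ref{L:hull}, $N$ is $L$-stable. Thus
$(\theta_j)_{\Gr}$ is tangent to $N$, and~\eqref{E:lift} shows that $w_j$ preserves the pullback
to $X$ of the ideal sheaf of $N$. So $w_j$ is tangent to every component of $\mu^{-1}(N)$.

These components all have dimension $\dim N+\dim S$. Each nonempty fibre of $\mu|_Y$ contains an
$S$-orbit and is contained in an $S'$-orbit, so $\dim Y=\dim N+\dim S$ as well. Therefore $Y$ is
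one of the components, and $w_j$ is tangent to it.

\medskip
\textit{Condition (c).} By construction, $\E(x)$ is the preimage under the surjection
$d\mu:T_xX\to T_{\mu(x)}M$ of the tangent space to the $L$-orbit of $\mu(x)$. As $O$ is open in
$M$, it follows that $m$ is the minimal codimension of an $L$-orbit in $M$. By Rosenlicht's
theorem, $\C(M)^L$ contains $m$ algebraically independent elements. Their pullbacks to $X$ are
algebraically independent and killed by $\E$.
\end{proof}

\begin{remark}
The $w_j$ cannot be omitted. Let $G=\C^3$, with coordinates $t,x,y$ and the linear structure
$\pi=\partial_t\wedge(x\partial_x+\sqrt2\,y\partial_y)$. Here $S$ acts by translations in $t$,
so $\W$ has rank $2$, and yet all rational Casimir functions are constant. The field
$y\partial_y$ completes $\W$, and $\tau=xy\,\partial_t\wedge\partial_x\wedge\partial_y$.
\end{remark}

\section{The case of algebraic Drinfeld subalgebras}\label{S:algebraic}

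We now allow arbitrary stabilisers, and assume that $\ad\g^*$ and $\ad\el_{x_0}$ are algebraic,
for some $x_0\in X$. This time, let $S$ be the identity component of
$\{g\in G\mid\Ad_g\g^*=\g^*\}$, so that
\[
\s=\{a\in\g\mid[a,\g^*]\subseteq\g^*\}.
\]
By~\eqref{E:zero}, $\pi_G$ vanishes on $S$. As the action map $G\times X\to X$ is Poisson, $S$
acts on $X$ by Poisson automorphisms. Let $\pr:\dd\to\g$ be the projection along $\g^*$.

\begin{lemma}\label{L:preimage}
For all $x\in X$, we have
$\{a\in\g\mid\ad a\in\ad(\g^*+\s+\el_x)\}=\rho_x^{-1}(\W(x))$.
\end{lemma}

\begin{proof}
Suppose that $a+\xi$ is central in $\dd$, with $a\in\g$ and $\xi\in\g^*$. Then $\ad a=-\ad\xi$
preserves $\g^*$, so $a\in\s$. Thus the centre of $\dd$ lies in $\g^*+\s$, and the left-hand
side equals
\[
\g\cap(\g^*+\s+\el_x)=\s+\pr(\el_x).
\]
By~\eqref{E:lx}, $\pr(\el_x)$ is the preimage under $\rho_x$ of the image of $\pi^\#$ at $x$.
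The result follows.
\end{proof}

\begin{theorem}\label{T:algebraic}
Under the above assumptions, the empty family completes $\W$.
\end{theorem}

\begin{proof}
Only condition (c) of Definition~\ref{D:completion} needs proof. The Lie algebras $\ad\g$ and
$\ad\s$ are algebraic, being those of $\Ad G$ and $\Ad S$. Hence there are connected algebraic
subgroups $D$, $L_1$ and $L_2$ of $GL(\dd)$ with Lie algebras $\ad\dd$, $\ad(\g^*+\s)$ and
$\ad\el_{x_0}$, respectively. Let $L_1\times L_2$ act on $D$ by left and right translations, and
let $k$ be the minimal codimension of an orbit.

By Rosenlicht's theorem, there are $k$ algebraically independent rational invariants. On a
nonempty invariant open subset $U$ of $D$, they define a submersion $F:U\to\C^k$ for which
$\ker dF$ is the tangent space to the orbit at each point. Since $\dd=\g^*+\g$, the set
$L_1\cdot\Ad G$ is dense in $D$. Therefore $U$ meets $\Ad G$.

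Let $g\in G$ satisfy $\Ad_g\in U$, and put $x=gx_0$. Trivialise the tangent bundles of $G$ and
$D$ by right translations. Then the differential at $g$ of $\Ad:G\to D$ is $\ad|_\g$, and that of
the orbit map $G\to X$ is $\rho_x$. By Theorem~\ref{T:drinfeld}, the tangent space to the orbit
of $\Ad_g$ is $\ad(\g^*+\s+\el_x)$, which spans $\ad\dd$ together with $\ad\g$. Hence $F\circ\Ad$
is a submersion at $g$. By Lemma~\ref{L:preimage}, the kernel of its differential is
$\rho_x^{-1}(\W(x))$. In particular, $\W$ has rank $\dim X-k$.

Let $Q$ be the stabiliser of $x_0$, and $Q^\circ$ its identity component. The differentials of
the $k$ components of $F\circ\Ad$ vanish on $\ker\rho_x$, so these components are rational
functions on the finite cover $G/Q^\circ$ of $X$. They are algebraically independent, and are
killed by the lifts of the sections of $\W$. By Lemma~\ref{L:minpol}, $\W$ kills the coefficients
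of their minimal polynomials over $\C(X)$. These coefficients generate a field of transcendence
degree at least $k$, as required.
\end{proof}

We do not know whether the algebraicity assumptions of this section can be removed.

\section{Proofs of Theorems A and B}

We assemble the cases, and then apply the results to some particular Poisson algebraic groups.
Under either hypothesis of Theorem~A, Theorem~\ref{T:torsor} or Theorem~\ref{T:algebraic}
provides a connected affine group $S$ of Poisson automorphisms of $X$ and a family which
completes $\W$.

\begin{proof}[Proof of Theorem A]
Let $Y_0$ be a proper Poisson subvariety of $X$. Among the proper Poisson subvarieties containing
$Y_0$, choose one, $Y$, of maximal dimension. Suppose that $Y$ has codimension at least two.
\begin{itemize}
\item If $Y$ is not $S$-stable, then Proposition~\ref{P:moves}(a) gives a larger proper Poisson
subvariety.
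\item If $Y$ is $S$-stable, then Proposition~\ref{P:stable} gives a Poisson hypersurface
containing $Y$.
\end{itemize}
Both contradict the choice of $Y$, so $Y$ is a hypersurface. Finally, if $\Pic G=0$, then the
ideal of every hypersurface of $G$ is principal, and $\OO(G)$ is a Poisson UFD.
\end{proof}

\begin{proof}[Proof of Theorem B]
The functions $f_i$ of Definition~\ref{D:completion} are nonconstant rational Casimir functions,
so $m=0$. Thus $e=\dim X$, and the polyvector field $\tau$ of~\eqref{E:tau} is a nonzero section
of the anticanonical bundle. By Lemma~\ref{L:tau}, its zero set is a union of proper Poisson
subvarieties. Conversely, by Theorem~A, any proper Poisson subvariety lies in a Poisson
hypersurface $Y$. By Proposition~\ref{P:moves}(b), $Y$ is $S$-stable, so $\tau$ vanishes on $Y$,
by Proposition~\ref{P:stable}.
\end{proof}

The Picard group is trivial for connected solvable groups, for $GL_n$ and for simply connected
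semisimple groups (see~\cite{FI73}). So every multiplicative Poisson structure on one of these
groups, and in particular every Belavin--Drinfeld structure, gives a Poisson UFD.

The hypothesis on $\Pic G$ cannot simply be dropped. For the standard structure on $SL_2$, the
off-diagonal coordinate $b$ defines a Poisson hypersurface. If the ideal of its image in $PGL_2$
were principal, a generator would pull back to a nonzero scalar multiple of $b$. This is
impossible, since $b$ changes sign under $-1$. Hence $\OO(PGL_2)$ is not a Poisson UFD.

A slightly weaker statement holds for all groups. Recall that an element of a Poisson algebra is
\emph{Poisson normal} if it generates a Poisson ideal.

\begin{corollary}\label{C:normal}
Let $G$ be any Poisson algebraic group. Then every nonzero Poisson ideal of $\OO(G)$ contains a
nonzero Poisson normal element. Consequently, the localisation of $\OO(G)$ at the set of all such
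elements is Poisson simple.
\end{corollary}

\begin{proof}
Let $I$ be a nonzero proper Poisson ideal. It contains a product of the primes minimal over it,
and these are Poisson. By Theorem~A, each of them contains a Poisson prime $P$ of height one. As
$G$ is smooth and $\Pic G$ is finite~\cite{FI73}, some power of $P$ is principal, and a generator
of this power is Poisson normal. A suitable product of these generators lies in $I$. The last
assertion follows by contracting ideals.
\end{proof}

When $G$ is the dual of a Lie algebra, the Poisson normal elements are the semi-invariants, and
Corollary~\ref{C:normal} is the theorem of~\cite{DDV74}.

Finally, let $H$ be a connected Hopf algebra over $\C$ of finite Gelfand--Kirillov dimension.
Zhuang~\cite{Z13} proved that the graded Hopf algebra $\gr H$ associated with the coradical
filtration is a commutative polynomial algebra in finitely many variables. The commutator of $H$
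induces a Poisson bracket of degree $-1$ on $\gr H$, and the coproduct of $\gr H$ preserves it.
So $\gr H$ is the coordinate ring of a Poisson algebraic group with trivial Picard group.

\begin{corollary}\label{C:hopf}
Let $H$ be a connected Hopf algebra over $\C$ of finite Gelfand--Kirillov dimension. Then
$\gr H$ is a Poisson UFD, and every nonzero ideal of $H$ contains a nonzero element whose symbol
is Poisson normal.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~A. If $I$ is a nonzero ideal of $H$, then $\gr I$ is a
nonzero graded Poisson ideal. By Corollary~\ref{C:normal}, it contains a nonzero Poisson normal
element $z$. The top homogeneous component of $z$ also lies in $\gr I$, so it is the symbol of an
element of $I$. It is Poisson normal, because the bracket is homogeneous and $\gr H$ is a domain.
\end{proof}

\end{document}
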